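\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ET}{\mathbb{E}_{\Theta}}
\newcommand{\PT}{\mathbb{P}_{\Theta}}
\newcommand{\SN}{\mathfrak{S}_N}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Traces under the generalized Ewens measure]
{Traces of random permutation matrices under the generalized Ewens
measure: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the limit theorems of Hughes, Najnudel,
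Nikeghbali and Zeindler for linear statistics of permutation matrices
and wreath products. The infinitely divisible limit, its error term
and the central limit theorem all follow from one inequality, which we
derive from a recurrence and an interpolation. No complex analysis or
coupling is used.
\end{abstract}

\maketitle

\section{Introduction}

For a Haar distributed unitary matrix, the traces of powers are
asymptotically Gaussian (Diaconis and Shahshahani~\cite{DS}).
Permutation matrices behave differently, because their spectra are
determined by their cycles. Wieand~\cite{W00} found Gaussian
fluctuations for the number of eigenvalues in an arc. Ben Arous and
Dang~\cite{BD} showed that, under the Ewens measure, smooth linear
statistics have instead an infinitely divisible limit which is not
Gaussian.

Hughes, Najnudel, Nikeghbali and Zeindler~\cite{HNNZ} enlarged the
model in two ways. They drew the permutation $\sigma\in\SN$ from the
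generalized Ewens measure
\begin{equation}\label{eq:measure}
\PT[\sigma]=\frac{1}{h_N N!}\prod_{k=1}^N\theta_k^{C_k(\sigma)},
\end{equation}
where $\Theta=(\theta_k)_{k\ge1}$ is a sequence of strictly positive
weights, $C_k(\sigma)$ counts the cycles of length $k$, and $h_N$ makes
the total mass one. They also passed to the wreath product
$S^1\wr\SN$, studied earlier in~\cite{W03,NN}, that is, to the matrix
\[
M=\operatorname{diag}(z_1,\dots,z_N)\cdot
(\delta_{i,\sigma(j)})_{1\le i,j\le N}.
\]
The $z_j$ are i.i.d.\ on the unit circle $S^1$ and independent of
$\sigma$. The choice $z_j=1$ gives permutation matrices.

\begin{definition}
For a Borel function $F:S^1\to\C$, let $\tr(F)$ be the sum of the
values of $F$ at the eigenvalues of $M$, repeated according to
multiplicity. Let $(Z_{k,j})_{k,j\ge1}$ be independent, with $Z_{k,j}$
distributed as $z_1\cdots z_k$, and put
\[
\Delta_k(F,y):=\frac1k\sum_{\omega^k=y}F(\omega),\qquad
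\Delta_k:=\Delta_k(F,Z_{k,1}),\qquad X_k:=k\Delta_k .
\]
\end{definition}

The main result of~\cite{HNNZ} on linear statistics describes the limit
law of $\tr(F)$, and it comes in three statements. In the first two,
$\theta_kr^k=\vartheta+O(k^{-\gamma})$ with $r,\vartheta>0$ and
$0<\gamma\le1$.
\begin{itemize}
\item[(A)] If $\E|\Delta_k|=O(k^{-1-\delta})$ with $0<\delta\le1$,
then $\tr(F)$ converges in law to an explicit infinitely divisible
variable $Y$. The two characteristic functions differ by
$O(N^{-\min\{\gamma,\delta\}}\log N)$ \cite[Theorem~5.4]{HNNZ}.
\item[(B)] Convergence to $Y$ also holds if
$\sum_k k^{(1-\vartheta)_+}\E|\Delta_k|<\infty$
\cite[Theorem~5.5]{HNNZ}.
\item[(C)] If $\theta_k=\theta$ is constant, the variance diverges, and
a Lyapunov condition of order $p>\max\{2,1/\theta\}$ holds, then
$\tr(F)$ is asymptotically Gaussian \cite[Theorem~6.2]{HNNZ}.
\end{itemize}
The original proofs are separate. Statement (A) rests on a theorem of
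Hwang~\cite{H} from singularity analysis. Statement (B) needs in
addition a truncation and results on cycle counts from~\cite{NZ,EU}.
Statement (C) uses the Feller coupling with the refined bounds
of~\cite{BD}, and this confines it to constant weights. We prove all
three from a single inequality, Theorem~\ref{thm:mean}. The moment
asymptotics in Section~3 of~\cite{HNNZ} are a separate matter and are
not treated here.

Our inequality compares the mean of a bounded multiplicative class
function with its Poisson analogue. Estimates of this kind, which
parallel Delange's theorem~\cite{D} for the integers, are not new.
Manstavi\v{c}ius~\cite{M} obtained one from Cauchy integrals by the
method of Hal\'asz. The closest result to ours is that of
Zacharovas~\cite[Theorem~3]{Z}, who also derives a Berry--Esseen bound
for additive functions. He only requires the weights to be bounded
above and below, so he covers more measures than we do, and our
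Corollary~\ref{cor:mean} can be deduced from his theorem. His proof
goes through a Tauberian theorem for Voronoi means, which depends on
regularity estimates for several families of Taylor coefficients and on
a contour integral. For the probabilistic theory of such structures,
see Arratia, Barbour and Tavar\'e~\cite{ABT}.

What we contribute is a short proof for the weights of~\cite{HNNZ}. A
recurrence replaces the mean over $\SN$ by an average of the means over
$\mathfrak S_0,\dots,\mathfrak S_{N-1}$. This average can be estimated
by one differentiation and the triangle inequality, so that even the
asymptotics of $h_N$ are never needed. Both devices have a history. The
recurrence is classical and is used in~\cite{BUV,EU,Z}; passing to a
smoother average in this way is the analogue of Wirsing's
method~\cite{Wi} in number theory. The differentiation is the
interpolation that underlies covariance identities for Poisson
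variables~\cite{HPS}. From the literature we use only textbook facts
about characteristic functions.

The plan is as follows. Section~\ref{sec:mean} contains the inequality
and its proof.

In Section~\ref{sec:wreath} we deduce (A) and (B). The logarithm in (A)
disappears unless $\gamma=\delta=1$, and the factor
$k^{(1-\vartheta)_+}$ in (B) is not needed.

In Section~\ref{sec:clt} we deduce (C). Any $p>2$ suffices, and the
weights need not be constant, a case which~\cite{HNNZ} leaves open.

\section{The generalized Ewens measure and multiplicative class
functions}\label{sec:mean}

Our standing assumption is that, for some $r>0$,
\begin{equation}\label{eq:standing}
\theta_kr^k\longrightarrow\vartheta\in(0,\infty)
\qquad\text{as }k\to\infty.
\end{equation}
Replacing $\theta_k$ by $\theta_kr^k$ multiplies the weight of every
$\sigma\in\SN$ by $r^N$ and leaves $\PT$ unchanged. We therefore take
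$r=1$ throughout this section and in all later proofs. Then
\[
0<\alpha:=\inf_k\theta_k\le\vartheta\le\beta:=\sup_k\theta_k<\infty .
\]

\subsection{Two lemmas on the cycle index}

\begin{definition}
For a complex sequence $x=(x_k)_{k\ge1}$ and $n\ge1$, set
\[
h_n(x):=\frac1{n!}\sum_{\sigma\in\mathfrak S_n}\prod_{k=1}^n
(\theta_kx_k)^{C_k(\sigma)},\qquad
S_n(x):=\sum_{j=0}^{n-1}h_j(x),
\]
with $h_0(x):=1$ and $S_0(x):=0$. We omit the argument when all $x_k$
equal $1$.
\end{definition}

This agrees with the notation $h_N$ in \eqref{eq:measure}, and
$\ET[\prod_kx_k^{C_k}]=h_N(x)/h_N$. By the triangle inequality,
\begin{equation}\label{eq:major}
|h_n(x)|\le h_n\qquad\text{if }|x_k|\le1\text{ for all }k.
\end{equation}

\begin{lemma}\label{lem:rec}
For $1\le k\le n$,
\begin{equation}\label{eq:rec}
\frac{\partial h_n(x)}{\partial x_k}=\frac{\theta_k}{k}\,h_{n-k}(x)
\qquad\text{and}\qquad
nh_n(x)=\sum_{j=1}^n\theta_jx_jh_{n-j}(x).
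\end{equation}
\end{lemma}

\begin{proof}
Differentiating the term of $\sigma$ in $x_k$ amounts to marking one of
its $k$-cycles and giving that cycle the factor $\theta_k$. There are
$n!/(k\,(n-k)!)$ possible marked cycles. The other $n-k$ points are
permuted arbitrarily and contribute $(n-k)!\,h_{n-k}(x)$. This gives
the first identity. Since $\sum_jjC_j=n$, we have
$nh_n(x)=\sum_jjx_j\,\partial h_n(x)/\partial x_j$, which gives the
second.
\end{proof}

\begin{lemma}\label{lem:S}
For $n\ge0$, $1\le k\le N$ and $1\le m<N$,
\begin{gather}
\alpha S_n\le nh_n\le\beta S_n,\label{eq:S1}\\
S_N-S_{N-k}\le(\beta+1)\frac kN\,S_N,\label{eq:S2}\\
S_m\le\frac{S_N}{\alpha\log(N/m)}.\label{eq:S3}
\end{gather}
\end{lemma}

\begin{proof}
The recurrence in \eqref{eq:rec} gives \eqref{eq:S1}. Hence
$(N-k)h_n\le\beta S_N$ for $N-k\le n<N$. Summing over these $k$ values
of $n$ yields $(N-k)(S_N-S_{N-k})\le\beta kS_N$, and adding
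$k(S_N-S_{N-k})\le kS_N$ proves \eqref{eq:S2}. Finally,
\[
S_N\ge\sum_{n=m}^{N-1}h_n\ge\alpha S_m\sum_{n=m}^{N-1}\frac1n
\ge\alpha S_m\log(N/m).\qedhere
\]
\end{proof}

\subsection{Mean values of multiplicative class functions}

Fix $N$ and complex numbers $\chi_k$ with $|\chi_k|\le1$. Put
\[
d_k:=\frac{\theta_k}{k}(\chi_k-1),\qquad D:=\sum_{k=1}^Nd_k .
\]
Note that $\Re D\le0$. We want to show that $h_N(\chi)/h_N$ is close to
$e^D$, and we begin with the corresponding statement for partial sums.

\begin{lemma}\label{lem:interp}
We have
\[
|S_N(\chi)-e^DS_N|\le\beta(\beta+1)\,\frac{S_N}{N}
\sum_{k=1}^N|\chi_k-1| .
\]
\end{lemma}

\begin{proof}
For $0\le u\le1$ let $x_k(u):=1+u(\chi_k-1)$, which lies in the closed
unit disc. The function $f(u):=e^{(1-u)D}S_N(x(u))$ satisfies
$f(0)=e^DS_N$ and $f(1)=S_N(\chi)$. By the first identity in
\eqref{eq:rec}, the derivative of $S_N(x(u))$ is
$\sum_{k=1}^Nd_kS_{N-k}(x(u))$. Therefore
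\[
f'(u)=-e^{(1-u)D}\sum_{k=1}^Nd_k\bigl(S_N(x(u))-S_{N-k}(x(u))\bigr).
\]
The exponential has modulus at most $1$. By \eqref{eq:major}, the
$k$th difference has modulus at most $S_N-S_{N-k}$. Now apply
\eqref{eq:S2} and $k|d_k|\le\beta|\chi_k-1|$, and integrate over $u$.
\end{proof}

\begin{theorem}\label{thm:mean}
Let $\eps_k:=|\chi_k-1|+|\theta_k-\vartheta|$. There is a constant $K$,
depending only on $\alpha$ and $\beta$, such that for all integers
$1\le m<N$,
\begin{equation}\label{eq:mean}
\Biggl|\ET\Biggl[\prod_{k=1}^N\chi_k^{C_k}\Biggr]-e^D\Biggr|
\le K\Biggl(\frac1m\sum_{k=1}^N\eps_k
+\frac{\max_{N-m<k\le N}\eps_k}{\log(N/m)}\Biggr).
\end{equation}
\end{theorem}

\begin{proof}
Write the recurrence in \eqref{eq:rec} as
\[
Nh_N(x)=\vartheta S_N(x)+\sum_{k=1}^N(\theta_kx_k-\vartheta)h_{N-k}(x).
\]
Take $x=\chi$, and subtract $e^D$ times the same identity for
$x=(1,1,\dots)$. Since
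$|\theta_k\chi_k-\vartheta|+|\theta_k-\vartheta|\le(\beta+2)\eps_k$,
the bounds \eqref{eq:major} and $|e^D|\le1$ give
\[
N|h_N(\chi)-e^Dh_N|\le\vartheta\,|S_N(\chi)-e^DS_N|
+(\beta+2)\sum_{k=1}^N\eps_kh_{N-k}.
\]
The first term on the right is bounded by Lemma~\ref{lem:interp}. In
the second, $h_{N-k}\le\beta S_N/m$ for $k\le N-m$, by \eqref{eq:S1}.
The $h_{N-k}$ with $k>N-m$ add up to $S_m$, which is bounded by
\eqref{eq:S3}. Dividing by $Nh_N\ge\alpha S_N$ and using $1/N\le1/m$,
we obtain \eqref{eq:mean}.
\end{proof}

\begin{corollary}\label{cor:mean}
Allow the $\chi_k$ to depend on $N$. If
$\frac1N\sum_{k=1}^N|\chi_k-1|\to0$, then the left-hand side of
\eqref{eq:mean} tends to $0$ as $N\to\infty$.
\end{corollary}

\begin{proof}
We have $\eps_k\le\beta+2$, and $\frac1N\sum_{k\le N}\eps_k\to0$ by the
hypothesis and \eqref{eq:standing}. Choosing $m=\lceil\eta N\rceil$
with $0<\eta<1$ bounds the upper limit by $K(\beta+2)/\log(1/\eta)$.
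Let $\eta\to0$.
\end{proof}

\begin{remark}
The following picture, which is not used in the proofs, explains why
partial sums are easier. Let the $P_k$ be independent Poisson variables
with means $\theta_k/k$, and let $T=\sum_{k\le N}kP_k$. The mean of
$\prod_{k\le N}\chi_k^{P_k}$ is $e^D$. Conditioned on $T=N$ it becomes
$h_N(\chi)/h_N$, and conditioned on $T<N$ it becomes $S_N(\chi)/S_N$.
One extra cycle of length $k$ always destroys the event $T=N$. By
\eqref{eq:S2}, it destroys the event $T<N$ only with conditional
probability $O(k/N)$.
\end{remark}

\section{Wreath product, traces and the infinitely divisible limit}
\label{sec:wreath}

From now on $\ET$ also averages over the $z_j$. For real $F$ and
$s\in\R$, we write $\chi_k(s):=\E[e^{isX_k}]$. The next two lemmas are
routine and essentially contained in~\cite{HNNZ}; we include the
proofs.

\begin{lemma}\label{lem:trace}
For real $F$, we have
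$\ET[e^{is\tr(F)}]=\ET\bigl[\prod_{k=1}^N\chi_k(s)^{C_k}\bigr]$.
\end{lemma}

\begin{proof}
Let $c$ be a cycle of $\sigma$ of length $k$, let $j\in c$, and put
$y_c=\prod_{i\in c}z_i$. The vectors $e_j,Me_j,\dots,M^{k-1}e_j$ form a
basis of the span of $(e_i)_{i\in c}$, and $M^ke_j=y_ce_j$. On this
subspace $M$ thus has characteristic polynomial $\omega^k-y_c$, so $c$
contributes $k\Delta_k(F,y_c)$ to $\tr(F)$. Given $\sigma$, these
contributions are independent, and that of a $k$-cycle has the law of
$X_k$.
\end{proof}

Let $(P_k)_{k\ge1}$ be independent Poisson variables with means
$\theta_kr^k/k$, independent of the $Z_{k,j}$. The limit of $\tr(F)$
will be
\begin{equation}\label{eq:Y}
Y:=\sum_{k=1}^\infty\sum_{j=1}^{P_k}k\Delta_k(F,Z_{k,j}).
\end{equation}

\begin{lemma}\label{lem:Y}
Assume \eqref{eq:standing} and
\begin{equation}\label{eq:summable}
\sum_{k=1}^\infty\frac1k\,\E[\min\{1,|X_k|\}]<\infty .
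\end{equation}
Then \eqref{eq:Y} converges absolutely almost surely. If $F$ is real,
then $\sum_k|\chi_k(s)-1|/k<\infty$ and
\begin{equation}\label{eq:cfY}
\E[e^{isY}]=\exp\Biggl(\sum_{k=1}^\infty\frac{\theta_kr^k}{k}
(\chi_k(s)-1)\Biggr).
\end{equation}
\end{lemma}

\begin{proof}
Replace each term $v$ of \eqref{eq:Y} by $\min\{1,|v|\}$. The new
series has finite mean by \eqref{eq:summable}, so it is almost surely
finite, and this forces absolute convergence of \eqref{eq:Y}. The
second claim follows from
$|\chi_k(s)-1|\le(2+|s|)\,\E[\min\{1,|X_k|\}]$. The inner sums in
\eqref{eq:Y} are independent, with characteristic functions
$\E[\chi_k(s)^{P_k}]=\exp(\theta_k(\chi_k(s)-1)/k)$, which gives
\eqref{eq:cfY}.
\end{proof}

In~\cite{HNNZ} the hypothesis on the weights is phrased in terms of a
class $e\mathcal F(r,\vartheta,\gamma)$, where $0<\gamma\le1$. It
consists of the power series which differ from
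$-\vartheta\log(1-t/r)$ by a series with coefficients
$O(r^{-k}k^{-1-\gamma})$. Thus $\sum_kc_kt^k/k$ belongs to this class
exactly when $c_kr^k=\vartheta+O(k^{-\gamma})$.

\begin{theorem}\label{thm:A}
Let $\sum_k\theta_kt^k/k$ be in $e\mathcal F(r,\vartheta,\gamma)$ with
$\vartheta>0$. Let $F$ be real, with $\E|\Delta_k|=O(k^{-1-\delta})$
for some $0<\delta\le1$, and put $\kappa:=\min\{\gamma,\delta\}$. Then
for each $s\in\R$ the series $\sum_k\theta_k\chi_k(s)t^k/k$ is in
$e\mathcal F(r,\vartheta,\kappa)$. Uniformly in $s\in\R$ and $N\ge2$,
\begin{equation}\label{eq:rate}
\ET[e^{is\tr(F)}]=\exp\Biggl(\sum_{k=1}^\infty\frac{\theta_kr^k}{k}
(\chi_k(s)-1)\Biggr)+O\bigl((1+|s|)\rho_N\bigr),
\end{equation}
where $\rho_N=N^{-\kappa}$ if $\kappa<1$ and $\rho_N=N^{-1}\log N$ if
$\kappa=1$. Moreover, \eqref{eq:Y} converges absolutely almost surely
and $\tr(F)$ converges in law to $Y$.
\end{theorem}

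\begin{proof}
Since $|\chi_k(s)-1|\le\min\{2,|s|\,\E|X_k|\}$, the numbers $\eps_k$ of
Theorem~\ref{thm:mean} are $O((1+|s|)k^{-\kappa})$. This proves the
first claim. Apply Lemma~\ref{lem:trace} and Theorem~\ref{thm:mean}
with $m=\lfloor N/2\rfloor$. Both terms on the right of \eqref{eq:mean}
are then $O((1+|s|)\rho_N)$. Extending the sum $D$ to infinity changes
it by $O((1+|s|)N^{-\kappa})$, and $|e^v-e^w|\le|v-w|$ when
$\Re v,\Re w\le0$. This proves \eqref{eq:rate}. Finally,
\eqref{eq:summable} holds because $k^{-1}\min\{1,|X_k|\}\le|\Delta_k|$.
The last claim follows from Lemma~\ref{lem:Y} and L\'evy's continuity
theorem.
\end{proof}

\begin{remark}
The conditions that $F$ be real and $\vartheta>0$ are implicit
in~\cite{HNNZ}. For complex $F$ the expectation $\chi_k(s)$ need not
exist. In that case \eqref{eq:rate}, applied to $\Re(wF)$ with
$w\in\C$, gives the joint characteristic function of the real and
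imaginary parts of $\tr(F)$. For $\vartheta=0$ the statement is false.
Indeed, the weights $\theta_k=2^{-k}$ give a series in
$e\mathcal F(1,0,1)$, but $\PT$ is the uniform measure. With $z_j=1$
and $F(\omega)=\Re\omega$, the trace $C_1$ has a Poisson limit of mean
$1$, whereas $Y=P_1$ has mean $1/2$.
\end{remark}

If no rate is required, the hypotheses of Lemma~\ref{lem:Y} are enough.

\begin{theorem}\label{thm:B}
Let $F:S^1\to\C$, and assume \eqref{eq:standing} and
\eqref{eq:summable}. Then $\tr(F)$ converges in law to $Y$. In
particular this holds under \eqref{eq:standing} if
$\sum_k\E|\Delta_k|<\infty$, and hence under the hypotheses of
\textup{(B)}.
\end{theorem}

\begin{proof}
Suppose first that $F$ is real. By Lemma~\ref{lem:Y},
$\sum_k|\chi_k(s)-1|/k$ is finite, so dominated convergence gives
\[
\frac1N\sum_{k=1}^N|\chi_k(s)-1|
=\sum_{k=1}^N\frac kN\cdot\frac{|\chi_k(s)-1|}{k}\longrightarrow0 .
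\]
Lemma~\ref{lem:trace}, Corollary~\ref{cor:mean} and \eqref{eq:cfY} now
show that $\ET[e^{is\tr(F)}]\to\E[e^{isY}]$ for every $s$. For complex
$F$, each function $\Re(wF)$ with $w\in\C$ again satisfies
\eqref{eq:summable}. Hence $\Re(w\tr(F))$ converges in law to
$\Re(wY)$, and the Cram\'er--Wold theorem finishes the proof.
\end{proof}

\section{Diverging variance for the generalized Ewens measure}
\label{sec:clt}

Corollary~\ref{cor:mean} allows $\chi_k$ to depend on $N$, so it also
applies to normalized traces. For real $F$ with $\E[\Delta_k^2]<\infty$
for all $k$, define
\[
E_N:=\sum_{k=1}^N\theta_kr^k\,\E[\Delta_k],\qquad
V_N:=\sum_{k=1}^N\theta_kr^k\,k\,\E[\Delta_k^2].
\]

\begin{theorem}\label{thm:C}
Assume \eqref{eq:standing} and $V_N\to\infty$. Suppose that for every
$\eta>0$,
\begin{equation}\label{eq:lind}
L_N(\eta):=\frac1{V_N}\sum_{k=1}^N\frac1k\,
\E\bigl[X_k^2\,\mathbf 1_{\{|X_k|>\eta\sqrt{V_N}\}}\bigr]
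\longrightarrow0 .
\end{equation}
Then $(\tr(F)-E_N)/\sqrt{V_N}$ converges in law to a standard Gaussian
variable. Condition \eqref{eq:lind} holds whenever, for some $p>2$,
\begin{equation}\label{eq:lyap}
\sum_{k=1}^Nk^{p-1}\,\E[|\Delta_k|^p]=o\bigl(V_N^{p/2}\bigr).
\end{equation}
\end{theorem}

\begin{remark}
Statement (C) is the special case in which $\theta_k=\theta$, $r=1$,
and \eqref{eq:lyap} holds with $p>\max\{2,1/\theta\}$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $U_k:=X_k/\sqrt{V_N}$. The last assertion follows from
$L_N(\eta)\le\eta^{2-p}\sum_{k\le N}k^{-1}\E[|U_k|^p]$.

Fix $s\in\R$ and take $\chi_k:=\E[e^{isU_k}]$. From
$|U_k|\le\eta+\eta^{-1}U_k^2\mathbf 1_{\{|U_k|>\eta\}}$ and
$1/N\le1/k$ we get
\[
\frac1N\sum_{k=1}^N|\chi_k-1|\le\frac{|s|}{N}\sum_{k=1}^N\E|U_k|
\le|s|\bigl(\eta+\eta^{-1}L_N(\eta)\bigr).
\]
As $\eta$ is arbitrary, the left-hand side tends to $0$. By
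Lemma~\ref{lem:trace} and Corollary~\ref{cor:mean},
\begin{equation}\label{eq:cltD}
\ET\bigl[e^{is\tr(F)/\sqrt{V_N}}\bigr]=e^D+o(1),\qquad
D=\sum_{k=1}^N\frac{\theta_k}{k}\,\E\bigl[e^{isU_k}-1\bigr].
\end{equation}

It remains to expand $D$, as in Lindeberg's theorem. By definition,
\[
\sum_{k=1}^N\frac{\theta_k}{k}\,\E[U_k]=\frac{E_N}{\sqrt{V_N}},\qquad
\sum_{k=1}^N\frac{\theta_k}{k}\,\E[U_k^2]=1 .
\]
For real $v$ we have $|e^{iv}-1-iv+v^2/2|\le\min\{|v|^3,v^2\}$. Using
the first bound when $|U_k|\le\eta$ and the second otherwise, we find
\[
\Bigl|D-\frac{isE_N}{\sqrt{V_N}}+\frac{s^2}{2}\Bigr|
\le|s|^3\eta+\beta s^2L_N(\eta).
\]
The left-hand side therefore tends to $0$. Multiplying
\eqref{eq:cltD} by $e^{-isE_N/\sqrt{V_N}}$ shows that the
characteristic function of $(\tr(F)-E_N)/\sqrt{V_N}$ tends to
$e^{-s^2/2}$.
\end{proof}

\end{document}
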